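\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\baselineskip=15.5pt

\title[Trivial canonical bundle and local homogeneity]{Trivial canonical bundle and
local homogeneity of holomorphic geometric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

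\subjclass[2020]{53B35, 53C56, 32J27, 32Q25}

\keywords{Holomorphic geometric structure; Fujiki class $\mathcal C$; torus fibration;
holomorphic Riemannian metric.}


\begin{abstract}
We prove that holomorphic geometric structures of affine type are locally homogeneous on
every compact complex manifold with torsion canonical bundle which is a principal
torus Seifert bundle over a base in Fujiki class $\mathcal C$. For general manifolds with
trivial canonical bundle, we show that local homogeneity fails for rigid structures of
affine type in every dimension $n\geq 3$, for affine connections when $n\geq 4$, and for
holomorphic Riemannian metrics when $n\geq 5$. We also prove that there is a compact simply
connected $n$-fold with trivial canonical bundle and a holomorphic rigid geometric
structure of affine type if and only if $n\geq 5$. This settles a conjecture of Biswas,
Cao, Dumitrescu and Guenancia in all dimensions.
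\end{abstract}

\maketitle

\section{Introduction}

This article concerns the local symmetries of holomorphic geometric structures, as defined
by Gromov \cite{Gr,DG}, on compact complex manifolds. Tensors and affine connections are
the basic examples of structures of affine type. Affine connections and holomorphic
Riemannian metrics are moreover rigid (definitions are in Section \ref{s2}). All manifolds
are assumed connected. Biswas and Dumitrescu asked the following.

\begin{question}[{\cite[Question 1.1]{BD2}}]\label{q}
Let $X$ be a compact complex manifold with $K_X$ trivial. Must every holomorphic geometric
structure of affine type on $X$ be locally homogeneous?
\end{question}

The answer is yes if $X$ is K\"ahler \cite{D1}, or if $TX$ is polystable for a Gauduchon
metric \cite{BD1}. Theorem 1.2 of \cite{BD2} gives a positive answer for principal torus
bundles over a compact K\"ahler manifold $Y$ with $c_1(Y)=0$. In \cite{BD4} this was
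extended to Ricci flat K\"ahler orbifolds $Y$. For $X$ in Fujiki class $\mathcal C$, local
homogeneity was obtained on a Zariski open set when $X$ has a nef and big class \cite{BDG},
and outside codimension two when $X$ is Moishezon or $\dim X\leq 4$ \cite{BCDG}.

Our first result removes the K\"ahler hypothesis from the theorems of \cite{BD2,BD4} on
torus bundles.

\begin{theorem}\label{A}
Let $X$ be a compact complex manifold whose canonical bundle has finite order. Suppose that
a compact complex torus $T$, possibly trivial, acts holomorphically on $X$ with finite
stabilizers, and that $X/T$ is in Fujiki class $\mathcal C$. Then a nonzero holomorphic
tensor on $X$ has no zeros, and every holomorphic geometric structure of affine type is
locally homogeneous on all of $X$.
\end{theorem}

A manifold $Y$ in class $\mathcal C$ with $c_1(Y)=0$ in $H^2(Y,\RR)$ has canonical bundle
of finite order \cite[Theorem 1.5]{To}. So Theorem \ref{A} applies to every such $Y$, as
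predicted in \cite{BD2}, and to every principal torus bundle over it.

\begin{corollary}\label{cor}
Let $X$ be a compact complex manifold in Fujiki class $\mathcal C$ with $c_1(X)=0$ in
$H^2(X,\RR)$. If $X$ carries a holomorphic rigid geometric structure of affine type, then
some finite unramified cover of $X$ is a complex torus.
\end{corollary}

Corollary \ref{cor} was proved in \cite{BCDG} for $X$ Moishezon or of dimension at most
four. It is pointed out there that these restrictions come from the minimal model program,
whose K\"ahler version has since made great progress \cite{HX}. Our proof does not use
minimal models. It rests on Hodge theory and on a positivity theorem of Cao and P\u{a}un
\cite{CaP}.

Outside class $\mathcal C$, it was observed in \cite{BD4} that the generalized Calabi--Gray
manifolds of \cite{Fe} carry nonzero holomorphic one-forms with zeros. This answers Question
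\ref{q} negatively, but a one-form is not rigid. For the classical rigid structures, two
predictions were made in \cite{BD2}: that holomorphic affine connections are locally
homogeneous when $K_X$ is trivial, and that holomorphic Riemannian metrics on compact
manifolds always are. The second is a theorem in dimension three \cite{D3}. We show that
both are false in general.

\begin{theorem}\label{B}
In each of the following cases there is a compact complex manifold of dimension $n$, with
trivial canonical bundle, carrying a structure of the stated kind which is not locally
homogeneous:
\begin{enumerate}
\item[(i)] $n\geq 3$, a holomorphic rigid geometric structure of affine type;
\item[(ii)] $n\geq 4$, a torsion-free holomorphic affine connection;
\item[(iii)] $n\geq 5$, a holomorphic Riemannian metric.
\end{enumerate}
In {\rm (ii)} and {\rm (iii)} the structure is not locally homogeneous on any nonempty
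open set.
\end{theorem}

The bound in (i) is optimal, since Question \ref{q} has a positive answer for curves and
surfaces \cite{BD2}. We do not decide the case of connections in dimension three, nor that
of metrics in dimension four.

The main application of local homogeneity in \cite{BD2} is that a rigid structure forces
the fundamental group to be infinite. Biswas, Cao, Dumitrescu and Guenancia conjectured
that no compact simply connected manifold with trivial canonical bundle has a holomorphic
rigid geometric structure of affine type (see \cite{BCDG} and the introduction of
\cite{BD4}). This is known for holomorphic Riemannian metrics \cite{BD3}; in class
$\mathcal C$, in dimension three and in algebraic dimension at most one
\cite[Theorem D]{BCDG}; and when $TX$ is semistable or self-dual \cite{BD4}. We prove the
conjecture in dimension four and disprove it in every higher dimension.

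\begin{theorem}\label{C}
Let $n\geq 1$. There exists a compact simply connected complex manifold of dimension $n$,
with trivial canonical bundle and a holomorphic rigid geometric structure of affine type,
if and only if $n\geq 5$. For each $n\geq 5$ there is one of algebraic dimension two.
\end{theorem}

By the result of \cite{BCDG} just quoted, the algebraic dimension cannot be lowered either.

\section{Geometric structures and Killing fields}\label{s2}

Let $X$ be a complex manifold of dimension $n$. We write $R^k(X)$ for its bundle of
$k$-frames. Its structure group $D^k$, which consists of the $k$-jets of biholomorphisms of
$(\CC^n,0)$, is an extension of ${\rm GL}(n,\CC)$ by a unipotent group.

\begin{definition}
A \emph{holomorphic geometric structure of affine type} and of order $k$ is an equivariant
holomorphic map $\phi:R^k(X)\to Z$, where $Z$ is an affine variety with an algebraic
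$D^k$-action.
\end{definition}

For instance, a section of a vector bundle built by tensor operations from $TX$ and the jet
bundle $J^k\cO_X$ is such a structure. So is the $s$-jet
$\phi^{(s)}:R^{k+s}(X)\to Z^{(s)}$ of $\phi$.

A \emph{local isometry} is a local biholomorphism preserving $\phi$, and a \emph{Killing
field} is a holomorphic vector field whose flow consists of local isometries. The structure
is \emph{locally homogeneous} if local Killing fields span $TX$ at every point. It is
\emph{rigid} if, for all large $s$ and all $x\in X$, a $(k+s)$-jet of biholomorphism which
fixes $x$ and preserves the $s$-jet of $\phi$ at $x$ is determined by its $(k+s-1)$-jet.
Local isometries are then determined by a jet of fixed order at any point.

\begin{definition}
A holomorphic vector bundle $E$ has the \emph{Bochner property} if, for all $a,b\geq0$, no
nonzero holomorphic section of $E^{\otimes a}\otimes(E^*)^{\otimes b}$ has a zero.
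\end{definition}

\begin{lemma}[{\cite[Lemma 3.2]{D1}}]\label{crit}
If $X$ is compact and $TX$ has the Bochner property, then every holomorphic geometric
structure of affine type on $X$ is locally homogeneous.
\end{lemma}

We need two complements. The second adapts the idea of Lemma \ref{crit} to submanifolds.

\begin{lemma}\label{ext}
\begin{enumerate}
\item[(i)] Let $0\to E'\to E\to E''\to 0$ be an exact sequence of vector bundles on a
compact manifold. If one of $E',E''$ is trivial and the other has the Bochner property,
then $E$ has it.
\item[(ii)] Let $S\subset X$ be a compact submanifold such that $TX|_S$ has the Bochner
property. Then any structure $\phi:R^k(X)\to Z$ of affine type maps $R^k(X)|_S$ into one
$D^k$-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the class of bundles whose nonzero sections have no zeros. It is closed under
subbundles. It is also closed under extensions: a section with a zero projects to the zero
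section of the quotient, so it is a section of the subbundle, and hence vanishes. In (i),
each tensor bundle of $E$ has a filtration whose quotients are sums of tensor bundles of
the given Bochner bundle. This proves (i).

An algebraic representation of $D^k$ has a filtration whose quotients are irreducible
representations of ${\rm GL}(n,\CC)$, and these are summands of tensor representations. So
in (ii) all vector bundles associated with $R^k(X)|_S$ lie in our class. Let $f$ be a
regular function on $Z$ vanishing on the orbit $\phi(R^k(X)_x)$, where $x\in S$. Its
translates span a finite dimensional $D^k$-module $M$. Evaluation along $\phi$ gives a
section of the bundle associated with $M^*$. This section vanishes at $x$, hence on $S$.
Thus the orbits attached to any two points of $S$ have the same Zariski closure, so they
are equal.
\end{proof}

We shall use the following form of Gromov's theory; see \cite[Sections 1.6, 3.5, 3.7]{Gr}
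and \cite{DG}.

\begin{theorem}[Gromov]\label{gromov}
Let $\phi$ be a holomorphic rigid geometric structure of affine type on a compact complex
manifold $X$.
\begin{enumerate}
\item[(i)] Local Killing fields form a local system of finite rank. In particular, they
extend to $X$ if $X$ is simply connected.
\item[(ii)] Invariant rational functions on the Zariski closure of the image of
$\phi^{(s)}$ define meromorphic functions on $X$, invariant under local isometries. For
large $s$, on a dense open subset of $X$, the common kernel of their differentials is the
span of the local Killing fields.
\item[(iii)] Suppose that $X$ is simply connected and that the identity component
${\rm Aut}_0(X,\phi)$ of the isometry group preserves a smooth volume. Then its orbits are
compact, and its stabilizers have finitely many components.
\end{enumerate}
\end{theorem}

Statement (ii) combines Gromov's integrability theorem with Rosenlicht's theorem on
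rational quotients, as in the proof of \cite[Theorem 2.1]{D2}. The invariant volume in
(iii) exists when $K_X$ is trivial, because ${\rm Aut}_0(X)$ then preserves a holomorphic
volume form \cite[Lemma 2.5]{BD2}.

\section{Fujiki class $\mathcal C$ and torus actions}\label{s3}

This section contains the proofs of Theorem \ref{A} and Corollary \ref{cor}. As in
\cite{BD1}, the Bochner property will come from polystability. The positivity result we
need is the following. It builds on work of Ou \cite{Ou}, and the projective case is due to
Campana and P\u{a}un \cite{CP}.

\begin{theorem}[{\cite[Theorem 1.4]{CaP}}]\label{psef}
Let $Z$ be a compact K\"ahler manifold with $K_Z$ pseudoeffective. Then the determinant of
every torsion-free coherent quotient of $\Omega^1_Z$ is pseudoeffective.
\end{theorem}

We also use some standard facts. Class $\mathcal C$ is stable under finite covers
\cite{Fu}. Quotient singularities are rational and Cohen--Macaulay, and holomorphic forms
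on their regular locus extend to any resolution \cite{St}.

The next lemma is a twisted version of a duality argument found in \cite[Section 6]{GKP}.
Arguments of this kind are used to split the tangent bundle in \cite{LPT}.

\begin{lemma}\label{dual}
Let $Y$ be a compact complex space in class $\mathcal C$, locally isomorphic to quotients
$\CC^m/G$ with $G\subset{\rm SL}(m,\CC)$ finite. Let $\Omega$ be a nowhere vanishing
holomorphic $m$-form on $Y_\reg$, and let $L$ be a unitary flat line bundle on $Y_\reg$.
For every nonzero $\alpha\in H^0(Y_\reg,\Omega^p_Y\otimes L)$ there is
$\beta\in H^0(Y_\reg,\Omega^{m-p}_Y\otimes L^*)$ with $\alpha\wedge\beta=\Omega$.
\end{lemma}

\begin{proof}
The monodromy group of $L$ is finitely generated and abelian. It therefore becomes
torsion-free on a finite Galois cover $Y'\to Y$ which is unramified over $Y_\reg$. The
local groups of $Y'$ are subgroups of those of $Y$. Being finite, they have trivial
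monodromy, so the pull-back of $L$ extends to a unitary flat bundle on $Y'$. The Galois
average of a solution on $Y'$ is a solution on $Y$. We may thus assume that $L$ is defined
on $Y$.

The form $\Omega$ trivializes the dualizing sheaf. By Serre duality, the cup product
$$H^p(Y,L^*)\times H^{m-p}(Y,L)\longrightarrow H^m(Y,\cO_Y)\simeq\CC$$
is a perfect pairing. Let $f:Z\to Y$ be a K\"ahler resolution. As the singularities are
rational, $f^*$ identifies this pairing with the corresponding one on $Z$. By Hodge theory
with unitary coefficients, the latter is the complex conjugate of the wedge product
$$H^0(Z,\Omega^p_Z\otimes f^*L)\times H^0(Z,\Omega_Z^{m-p}\otimes f^*L^*)
\longrightarrow H^0(Z,K_Z)=\CC\,\Omega .$$
So this pairing is perfect too. Since $\alpha$ extends to $Z$, the lemma follows.
\end{proof}

\begin{proposition}\label{poly}
Let $X$ and $T$ be as in Theorem \ref{A}, with $K_X$ trivial. Let $\cN$ be the quotient of
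$TX$ by the tangent bundle of the orbits. Then $\cN$ is polystable of degree zero for every
$T$-invariant Gauduchon metric $\omega$ on $X$.
\end{proposition}

Such metrics exist: the Gauduchon metric conformal to an invariant Hermitian metric is
unique up to scale, hence invariant.

\begin{proof}
We may assume that the action is effective. Let $\pi:X\to Y=X/T$ be the projection, and put
$m=\dim Y$. Near an orbit with stabilizer $G$, the manifold $X$ is $T\times_G\Delta$, where
$\Delta\subset\CC^m$ is a ball on which $G$ acts linearly and faithfully. Contracting a
holomorphic volume form of $X$ with a basis of fundamental vector fields gives an invariant
trivialization of $\det\cN^*$. Hence $\deg\cN=0$, each $G$ lies in ${\rm SL}(m,\CC)$, and we
get a form $\Omega$ as in Lemma \ref{dual}. The groups $G$ contain no reflections, so $\pi$
is a principal bundle over $Y_\reg$.

Fix a K\"ahler resolution $f:Z\to Y$. It is an isomorphism over a Zariski open set
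$U\subset Y_\reg$ whose complement has codimension at least two. The complement of
$\pi^{-1}(U)$ in $X$ also has codimension at least two. The bundle $K_Z$ is effective,
because $\Omega$ extends to $Z$.

We claim that \emph{a $T$-invariant saturated subsheaf $\cG\subset\cN^*$ has degree at most
zero, and is a direct summand if its degree is zero}.

Let $p$ be the rank of $\cG$; we may assume $0<p<m$. The invariant sections of $\cG$ form a
coherent sheaf $\cG_Y$ on $Y$, given on $\Delta/G$ by the $G$-invariant sections of
$\cG|_\Delta$. Over $U$ it is a subsheaf of $\Omega^1_U$ with pull-back $\cG$. Its local
sections extend to one-forms on $Z$, so we have a map $f^*\cG_Y\to\Omega^1_Z$. Let $Q$ be
the cokernel modulo torsion. Then $\det Q$ restricts on $U$ to $L=(\det\cG_Y|_U)^*$.

By Theorem \ref{psef}, $L$ has a singular metric with plurisubharmonic weights. Such
functions extend across analytic sets of codimension two. So the pull-back of this metric
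extends to a metric on $(\det\cG)^*$, with curvature current $\Xi\geq0$. Therefore
$$\deg\cG=-\int_X\Xi\wedge\omega^{n-1}\leq0 .$$

Suppose that equality holds. Then $\Xi=0$, the weights are pluriharmonic, and $L$ is
unitary flat. The inclusion of $\cG_Y$ defines a nonzero $L$-valued $p$-form $\alpha$ on
$U$. Both $L$ and $\alpha$ extend to $Y_\reg$, for reasons of codimension. Take $\beta$ as
in Lemma \ref{dual}, and define an endomorphism $\rho$ of $\Omega^1_U$ by
$$\rho(\theta)(\xi)\,\Omega=\theta\wedge\iota_\xi\alpha\wedge\beta ,$$
where $\theta$ is a one-form and $\xi$ a vector field. Near a general point we can write
$\alpha=\alpha_1\wedge\dots\wedge\alpha_p$ for a frame $(\alpha_j)$ of $\cG_Y$. Expanding
$\iota_\xi\alpha$ shows that $\rho(\theta)$ is a combination of the $\alpha_j$, and that
$\rho(\alpha_j)=\alpha_j$. By Hartogs' theorem $\pi^*\rho$ extends to an idempotent
endomorphism of $\cN^*$. Its image is saturated and generically equal to $\cG$, so it is
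$\cG$. This proves the claim.

The maximal destabilizing subsheaf of $\cN^*$ is unique \cite{Br}, hence $T$-invariant. So
the claim shows that $\cN^*$ is semistable. Among the subsheaves which are direct sums of
stable reflexive sheaves of degree zero, choose one, $\cS$, of maximal rank. It is
saturated, because it is reflexive and nonzero effective divisors have positive degree.
Thus $\cN^*/\cS$ is zero, or torsion-free and semistable of degree zero. The map to
$\cN^*/\cS$ from a stable reflexive subsheaf of degree zero is either zero or injective,
and maximality excludes the second case.

Hence $\cS$ is the sum of all stable reflexive subsheaves of degree zero. In particular it
is $T$-invariant, and it has a complement by the claim. A nonzero complement would be
semistable of degree zero, and would contain one more such subsheaf. So $\cS=\cN^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
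Let $X'\to X$ be a finite unramified cover with $K_{X'}$ trivial. The fundamental vector
fields lift to $X'$, and the lattice of $T$ acts through deck transformations. So a finite
cover $T'$ of $T$ acts on $X'$. The space $X'/T'$ is finite over $X/T$, hence in class
$\mathcal C$. The Bochner property descends from $TX'$ to $TX$, so we may assume that $K_X$
is trivial.

By Proposition \ref{poly} and the theorem of Li and Yau \cite{LY}, the bundle $\cN$ has a
Hermitian metric with vanishing mean curvature. The same then holds for its tensor bundles,
whose holomorphic sections are consequently parallel \cite[Theorem 2.2.1]{LT}. Thus $\cN$
has the Bochner property. The tangent bundle of the orbits is trivial, so $TX$ has the
Bochner property by Lemma \ref{ext}(i). Lemma \ref{crit} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
After a finite unramified cover, $K_X$ is trivial. A K\"ahler model of $X$ has Kodaira
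dimension zero and the same fundamental group. By Campana's theorems
\cite[Theorems 5.1 and 7.8]{Cam}, every complex linear representation of this group has
virtually abelian image. After another cover, the local system of Killing fields therefore
has abelian monodromy. The corresponding vector bundle $\mathcal K$ has a filtration whose
quotients are flat line bundles. By the $\partial\overline\partial$-lemma these admit flat
Hermitian metrics, so they have degree zero.

The evaluation map $\mathcal K\to TX$ is onto by Theorem \ref{A}, and $TX$ is a direct sum
of stable bundles of degree zero by Proposition \ref{poly}. Each summand receives a nonzero
map from one of the above line bundles, and is thus isomorphic to it. Hence
$TX=\bigoplus L_j$ with each $L_j$ unitary flat. The projections $TX\to L_j$ are
holomorphic one-forms with unitary flat coefficients. They are closed, as one sees on a
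K\"ahler model. So the direct sum metric is a flat K\"ahler metric, and Bieberbach's
theorem applies.
\end{proof}

\section{Torus fibrations and rigid geometric structures}\label{s4}

We now prove Theorem \ref{B}(i) and Theorem \ref{C}. The manifolds are families of tori of
the kind introduced by Blanchard and Calabi (see \cite{Cal} and \cite[Section 7]{Cat}). We
twist them by line bundles to kill the fundamental group, as in the Calabi--Eckmann
construction. The new point is that they carry rigid structures of affine type.

Let $B$ be a projective manifold of dimension $m\geq1$. Put $\Lambda=\ZZ^{2d}$ and
$V=\Lambda\otimes\CC$. Let $F\subset V\otimes\cO_B$ be a holomorphic subbundle of rank $d$
such that
\begin{equation}\label{real}
F_b\cap(\Lambda\otimes\RR)=0\qquad\text{for all }b\in B .
\end{equation}
Let $E=(V\otimes\cO_B)/F$, and let $e_1,\dots,e_{2d}$ be the sections of $E$ given by the
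basis of $\Lambda$. By \eqref{real} they span a lattice in each fiber. So $E/\Lambda\to B$
is a holomorphic family of compact complex tori.

Choose holomorphic line bundles $L_1,\dots,L_{2d}$ on $B$, with transition functions
$g^{\mu\nu}_j$ on an open cover $(U_\mu)$. Glue the restrictions of $E/\Lambda$ to the
$U_\mu$ using the translations by
\begin{equation}\label{glue}
\frac1{2\pi i}\sum_{j=1}^{2d}(\log g_j^{\mu\nu})\,e_j .
\end{equation}
Modulo $\Lambda$ these are well defined and form a cocycle. We obtain a compact complex
manifold $X$ of dimension $m+d$, with a submersion $\pi:X\to B$ whose vertical tangent
bundle is $\pi^*E$. Hence
\begin{equation}\label{can}
K_X=\pi^*(K_B\otimes\det E^*).
\end{equation}
As a smooth manifold, $X$ is the fiber product of the unit circle bundles of the $L_j$.
Indeed, formula \eqref{glue}, applied to fiber coordinates, maps this fiber product to $X$.
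The map is equivariant for $(\Lambda\otimes\RR)/\Lambda$, which acts simply transitively on
the fibers of both.

\begin{proposition}\label{rigid}
If $K_B$ is ample, then $X$ carries a holomorphic rigid geometric structure of affine type
which is not locally homogeneous.
\end{proposition}

\begin{proof}
We construct Wronskians over affine open subsets of $B$, and clear their poles with
pluricanonical forms.

\emph{The Wronskians.} As $K_B$ is ample, $B$ is covered by finitely many affine open sets
$U=\{t\neq0\}$, with $t$ a section of a positive power of $K_B$, on which $E$ and all the
$L_j$ are algebraically trivial. Fix such a set and such trivializations. Then
$\pi^{-1}(U)=(U\times\CC^d)/\Lambda$. Let $w_1,\dots,w_d$ be the coordinates on $\CC^d$.

Let $\cH_0$ be the vector space of functions on $U$ spanned by the functions $w_a(e_j)$ and
by the coordinates of a closed embedding of $U$ in an affine space. Put
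$$\cH=\cH_0\oplus\CC w_1\oplus\dots\oplus\CC w_d .$$
This is a finite dimensional space of regular functions on $U\times\CC^d$, and it contains
local coordinates at every point. The group $\Lambda$ preserves $\cH$, and acts trivially
on $\cH_0$ and on $\cH/\cH_0$.

The points where the $l$-jet map is not injective on $\cH$ form an algebraic subset of
$U\times\CC^d$. These subsets decrease with $l$ and have empty intersection. So there is
$k\geq2$, which we take the same for all the sets $U$, such that
\begin{equation}\label{inj}
j^{k-1}_x:\cH\longrightarrow J^{k-1}_x\cO\quad\text{is injective for all }x\in U\times\CC^d .
\end{equation}
For a basis $h_1,\dots,h_N$ of $\cH$, set
$$W=j^kh_1\wedge\dots\wedge j^kh_N .$$
Since $\Lambda$ acts on $\cH$ with determinant one, $W$ descends to a nowhere vanishing
holomorphic section of $\bigwedge^NJ^k\cO_X$ over $\pi^{-1}(U)$.

\emph{Extension to $X$.} Near a point of $X\setminus\pi^{-1}(U)$, use local trivializations
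of $E$ and the $L_j$ to obtain fiber coordinates $w'_1,\dots,w'_d$. By \eqref{glue},
$$w_a=\sum_c A_{ac}\,w'_c+\frac1{2\pi i}\sum_j(\log g_j)\,w_a(e_j).$$
Here $A_{ac}$, $g_j^{\pm1}$ and the elements of $\cH_0$ are meromorphic functions on the
base which are holomorphic on $U$. For $h\in\cH_0$, the Leibniz rule shows that
$$j^k\bigl((\log g_j)h\bigr)-(\log g_j)\,j^kh$$
involves only derivatives of $\log g_j$ of positive order, so it is meromorphic. The terms
$(\log g_j)j^kh$ disappear from $W$, which has the wedge product of the jets of a basis of
$\cH_0$ as a factor. Hence $W$ is meromorphic on $X$.

Since $\pi$ is a submersion, $\pi^*K_B$ is a subbundle of $\Omega^m_X$. So
$\sigma=\pi^*t^{\otimes r}$ is a holomorphic tensor on $X$ which vanishes exactly outside
$\pi^{-1}(U)$. By compactness, $\sigma\otimes W$ is holomorphic on $X$ for large $r$.

Let $\phi$ be the collection of the pairs $(\sigma,\sigma\otimes W)$ for our finitely many
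sets $U$. It is a holomorphic geometric structure of affine type and of order $k$. It is
not locally homogeneous, because each $\sigma$ has zeros and is not identically zero.

\emph{Rigidity.} Let $x\in X$, let $\fm$ be its maximal ideal, and let $s\geq0$. Suppose
that a germ of biholomorphism $\psi$ agrees with the identity up to order $k+s-1$ at $x$,
and preserves the $s$-jet of $\phi$ at $x$. We must show that $\psi$ agrees with the
identity up to order $k+s$.

Choose $U$ containing $\pi(x)$, and regard the elements of $\cH$ as germs at $x$. As
$\sigma(x)\neq0$, we have $\psi^*W\equiv W$ modulo $\fm^{s+1}$. Let $h\in\cH$ and put
$\delta=h\circ\psi-h\in\fm^{k+s}$. The identities $j^kh\wedge W=0$ and
$j^k(h\circ\psi)\wedge\psi^*W=0$ give $j^k\delta\wedge W\equiv0$. Since $W(x)\neq0$, there
are holomorphic germs $c_l$ with
$$j^k\delta\equiv\sum_l c_l\,j^kh_l\pmod{\fm^{s+1}}.$$
Project this relation to $(k-1)$-jets. The left side becomes zero modulo $\fm^{s+1}$, so
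\eqref{inj} gives $c_l\in\fm^{s+1}$. Thus $j^k\delta\equiv0$, which means that
$\delta\in\fm^{k+s+1}$. As $\cH$ contains local coordinates at $x$, this is the required
statement.
\end{proof}

To make $K_X$ trivial we use the following bundles $F$. Identify $V$ with
$\CC^d\oplus\CC^d$ so that $\Lambda=\{(v,\overline v):v\in\ZZ[i]^d\}$. For
$[z]\in\PP^{d-1}$, put
$$F_{[z]}=\CC z\oplus\Bigl\{z'\in\CC^d:\sum_a z_az'_a=0\Bigr\}.$$
If $(cz,\overline{cz})\in F_{[z]}$, then $\overline c\,|z|^2=0$. So \eqref{real} holds. Both
summands have determinant $\cO(-1)$, so the quotient bundle has determinant $\cO(2)$. Pull
$F$ back by a holomorphic map $h:B\to\PP^{d-1}$. By \eqref{can}, $K_X$ is trivial as soon as
\begin{equation}\label{spin}
K_B\simeq h^*\cO(2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}(i)]
Let $B$ be a hyperelliptic curve of genus three, and let $d=n-1\geq2$. The hyperelliptic
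map to a line in $\PP^{d-1}$ satisfies \eqref{spin}. Take all $L_j$ trivial and apply
Proposition \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C} for $n\geq5$]
Put $d=n-2\geq3$ and $q=2d+3$. Let $B$ be the smooth double cover of $\PP^2$ given by
$$w^2=x^{2q}+y^{2q}+z^{2q}.$$
It is simply connected, like every double plane with smooth branch curve. Its canonical
bundle is the pull-back of $\cO(q-3)=\cO(2d)$. So $K_B$ is ample, and the map
$h=[x^d:y^d:z^d:0:\dots:0]$ to $\PP^{d-1}$ satisfies \eqref{spin}.

For each of the $2q$ roots of $\zeta^{2q}=-1$, the equations $x=\zeta y$, $w=z^q$ define a
curve $C_\zeta\subset B$ which maps isomorphically to a line. Adjunction gives
$C_\zeta^2=1-q$. Two of these curves meet only at one point over $[0:0:1]$. The cover is
unramified there, so they meet transversally. Their intersection matrix is therefore
$J-qI$, where all entries of $J$ are $1$. Its eigenvalues are $\pm q$, so $B$ has Picard
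number at least $2q>2d$.

The group $H^2(B,\ZZ)$ is free, and the N\'eron--Severi group is a primitive sublattice by
the Lefschetz $(1,1)$ theorem. So we can choose the $L_j$ such that the classes
$c_j=c_1(L_j)$ are part of a basis of $H^2(B,\ZZ)$. In the exact sequence
$$H_2(B,\ZZ)=\pi_2(B)\longrightarrow\Lambda\longrightarrow\pi_1(X)\longrightarrow\pi_1(B)=1,$$
the first map is evaluation of $(c_1,\dots,c_{2d})$, up to sign, so it is onto. Hence $X$
is simply connected. It has dimension $n$ and trivial canonical bundle, and Proposition
\ref{rigid} provides the rigid structure.

It remains to find the algebraic dimension. Let $(a_j)$ be the basis of the first
cohomology of a fiber which transgresses to $(c_j)$. In the real Leray spectral sequence of
$\pi$ we have $d_2(a_j\wedge a_l)=c_j\otimes a_l-c_l\otimes a_j$. Thus $d_2$ is injective on
$E_2^{0,2}$, and $H^2(X,\RR)$ restricts to zero on the fibers. A nonzero effective divisor
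on a torus has nonzero cohomology class, so every divisor of $X$ misses the general fiber.
Meromorphic functions on $X$ are therefore constant on general fibers, and they all come
from $B$.
\end{proof}

For the nonexistence we show that, in any simply connected example, the tori must vary as
much as possible. The first part of the next proof follows \cite[Theorem 5.1]{BCDG}, where
a torus fibration is constructed and shown not to be isotrivial. The maximal variation is
new, and comes from Theorem \ref{A}.

\begin{proposition}\label{var}
Let $X$ be a compact simply connected complex manifold of dimension $n\geq1$, with trivial
canonical bundle and a holomorphic rigid geometric structure $\phi$ of affine type. Then
there are an integer $0\leq d\leq n-2$ and a holomorphic map
$$p:X\longrightarrow{\rm Gr}(d,\CC^{2d})$$
such that $\dim p(X)=n-d$, and $p(x)\cap\RR^{2d}=0$ for all $x\in X$.
\end{proposition}

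\begin{proof}
Local Killing fields are global by Theorem \ref{gromov}(i). Let $\mathfrak a$ be a maximal
abelian subalgebra of the Killing algebra. After adjoining a basis of $\mathfrak a$ to
$\phi$, we may assume that the Killing algebra is $\mathfrak a$. Let
$A={\rm Aut}_0(X,\phi)$, and let $T$ be its maximal compact subgroup, a real torus. Write
$A_x^0$ for the identity component of the stabilizer of $x$. By Theorem \ref{gromov}(iii),
the vector group $A/(T\cdot A_x^0)$ is compact, hence trivial. So $A$ and $T$ have the same
orbits.

The stabilizers in $T$ are finite. Indeed, suppose that a nonzero $\xi\in{\rm Lie}(T)$
vanishes at $x$. By Cartan's linearization theorem, $\xi$ is a nonzero diagonal linear
vector field in suitable coordinates at $x$. So there is a point $y$ with $\xi(y)\neq0$
whose complex $\xi$-orbit accumulates at $x$. The orbit $Ay$ is closed, so it contains $x$.
As $A$ is abelian, $\xi$ vanishes on this orbit, a contradiction.

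The orbits thus form a holomorphic foliation of some dimension $d$, and $\dim_\RR T=2d$.
The space $X/T$ is a compact complex orbifold, whose charts are the quotients of
holomorphic slices by the stabilizers. The functions of Theorem \ref{gromov}(ii) descend to
$X/T$, and their differentials have generic rank $n-d$. So $X/T$ is Moishezon.

We have $d\neq n$, because $X$ is not a torus. Suppose that $d=n-1$, and contract a
holomorphic volume form with $d$ generically independent elements of $\mathfrak a$. These
commute and preserve the volume form, so the result is a nonzero closed holomorphic
one-form. This is impossible on a compact simply connected manifold. Hence $d\leq n-2$.

Put $V={\rm Lie}(T)\otimes_\RR\CC\simeq\CC^{2d}$, and let $p(x)$ be the kernel of the
evaluation map $V\to T_xX$. This defines a holomorphic $T$-invariant map to
${\rm Gr}(d,V)$, and $p(x)$ contains no nonzero real vector.

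Let $x$ be a general point, and let $S$ be the connected component through $x$ of the fiber
of $p$. It is a compact $T$-invariant submanifold with trivial normal bundle, so $K_S$ is
trivial. The isomorphism ${\rm Lie}(T)\simeq V/p(x)$ makes $T$ a complex torus. This torus
acts holomorphically on $S$, because $p$ is constant on $S$. The quotient $S/T$ is a closed
analytic subspace of $X/T$, so it is Moishezon.

By Theorem \ref{A}, $TS$ has the Bochner property. By Lemma \ref{ext}, so does $TX|_S$, and
each $\phi^{(s)}$ takes values in a single orbit along $S$. The functions of Theorem
\ref{gromov}(ii) are therefore constant on $S$ near $x$. It follows that $T_xS$ is spanned
by Killing fields. Thus $\dim S=d$ and $\dim p(X)=n-d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C} for $n\leq4$]
Suppose that such a manifold exists, and apply Proposition \ref{var}. We get
$2\leq n-d\leq d^2$, which forces $n=4$ and $d=2$. So $p(X)$ is a compact surface in
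${\rm Gr}(2,\CC^4)\subset\PP(\bigwedge^2\CC^4)$.

For $[\sigma]\in p(X)$ we have $\sigma\wedge\sigma=0$. Also
$\sigma\wedge\overline\sigma\neq0$, because a plane without nonzero real vectors is
transverse to its conjugate. As $X$ is connected, we can orient $\RR^4$ so that
$\sigma\wedge\overline\sigma>0$ on $p(X)$. The wedge product on $\bigwedge^2\RR^4$ has
signature $(3,3)$. So in suitable coordinates the points of $p(X)$ satisfy
$$x_1^2+x_2^2+x_3^2=y_1^2+y_2^2+y_3^2,\qquad \sum_j|x_j|^2>\sum_j|y_j|^2 .$$
A compact surface in $\PP^5$ meets the linear space $x_1=x_2=0$. At a point of the
intersection, the equation gives $|x_3|^2\leq\sum_j|y_j|^2$. This contradicts the
inequality.
\end{proof}

\section{Theta functions and holomorphic Riemannian metrics}\label{s5}

It remains to prove parts (ii) and (iii) of Theorem \ref{B}. We construct compact flat
manifolds carrying a holomorphic one-form with zeros, and use this form to perturb the flat
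structure. Perturbation of a flat connection by a tensor is also the source of the
nonhomogeneous connections of \cite{D4}, on surfaces with nontrivial canonical bundle. The
lattice $M$ below is of the kind used in Nakamura's solvmanifolds \cite{Na}, and our metric
is locally a complexified pp-wave.

Let $\lambda=(3-\sqrt5)/2$, and let $\tau\in i\RR_{>0}$ be given by
$e^{2\pi i\tau}=\lambda$. Put $\Lambda_\tau=\ZZ+\ZZ\tau$. Consider the affine maps of
$\CC^3$
$$\gamma_{a,b,c,e}(u,x,v)=\Bigl(u+a,\ x+bu+c,\ v-bx-\tfrac12b^2u+e\Bigr).$$
They preserve $2\,du\,dv+dx^2$, and they compose according to
$$\gamma_{a,b,c,e}\circ\gamma_{a',b',c',e'}
=\gamma_{a+a',\ b+b',\ c+c'+ba',\ e+e'-bc'-b^2a'/2}.$$
Let $\Gamma_0$ be the set of these maps for which $a,c,e\in\Lambda_\tau$ and $b=2q$, where
$a=p+q\tau$ with $p,q\in\ZZ$. Since $b$ and $b^2/2$ are integers, the composition law shows
that $\Gamma_0$ is a group.

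The theta function
$$\theta(u)=\sum_{l\in\ZZ}e^{2\pi i(l^2\tau+2lu)}$$
satisfies $\theta(u+p+q\tau)=e^{-2\pi i(q^2\tau+2qu)}\theta(u)$. It is a nonzero section of
a line bundle of degree two on $\CC/\Lambda_\tau$, so it has zeros. Put
$$\Theta(u,x)=e^{2\pi ix}\theta(u).$$
For $\gamma=\gamma_{a,2q,c,e}\in\Gamma_0$ we find
\begin{equation}\label{chi}
\Theta\circ\gamma=\chi(\gamma)\,\Theta,\qquad
\chi(\gamma)=e^{2\pi i(c-q^2\tau)}\in\lambda^{\ZZ}.
\end{equation}
In particular $\chi$ is a character of $\Gamma_0$.

Let $M\subset\CC^2$ be the lattice spanned over $\ZZ[i]$ by $(1,1)$ and
$(\lambda,\lambda^{-1})$. Both $\lambda$ and $\lambda^{-1}$ are roots of $t^2-3t+1$, so
${\rm diag}(\lambda,\lambda^{-1})$ is an automorphism of $M$. Hence the maps
$$(u,x,v,y,z)\longmapsto
\bigl(\gamma(u,x,v),\ \chi(\gamma)^{-1}y+\mu_1,\ \chi(\gamma)z+\mu_2\bigr),$$
with $\gamma\in\Gamma_0$ and $(\mu_1,\mu_2)\in M$, form a group $\Gamma$ of affine
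transformations of $\CC^5$.

Take a product of half-open fundamental domains for the lattices
$\Lambda_\tau,\Lambda_\tau,\Lambda_\tau,M$. Every point of $\CC^5$ is moved into it by
exactly one element of $\Gamma$: one determines $a$, $c$, $e$ and $(\mu_1,\mu_2)$ in turn.
Bounding these parameters in the same order shows that a compact set meets only finitely
many of its translates. So $X_5=\CC^5/\Gamma$ is a compact complex manifold. Forgetting the
coordinate $v$ and the parameter $e$, we obtain in the same way a compact quotient $X_4$ of
$\CC^4$. It is a torus bundle over a primary Kodaira surface.

All these transformations have Jacobian one, so $X_4$ and $X_5$ have trivial canonical
bundle. By \eqref{chi}, the one-form
$$\eta=\Theta(u,x)\,dy$$
descends to both. In higher dimension we take products with tori, which adds flat
coordinates $t_1,\dots,t_r$.

\begin{lemma}\label{orbit}
Let $G$ be the group of affine transformations $\psi$ of the universal cover $\CC^n$ such
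that $\psi^*\eta=\pm\eta$. Then every orbit of $G$ has empty interior.
\end{lemma}

\begin{proof}
The zero set of $\eta$ is the union of the hyperplanes $u=u_0$ with $\theta(u_0)=0$. These
form a countably infinite family, which $G$ permutes. So for $\psi\in G$ the function
$u\circ\psi$ is an affine function of $u$, determined by the images of two of the
hyperplanes. Hence $u$ takes only countably many values on an orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(iii)]
The flat metric
$$g_0=2\,du\,dv+dx^2+2\,dy\,dz+\sum_j dt_j^2$$
descends to the product of $X_5$ with a torus of dimension $n-5$. Put $H=\Theta^2$ and
$$g=g_0+\eta^2=g_0+H\,dy^2 .$$
This tensor has the same determinant as $g_0$, so it is a holomorphic Riemannian metric.
Up to symmetry in the lower indices, its only nonzero Christoffel symbols are
$$\Gamma^z_{uy}=\tfrac12H_u,\qquad\Gamma^z_{xy}=\tfrac12H_x,\qquad
\Gamma^v_{yy}=-\tfrac12H_u,\qquad\Gamma^x_{yy}=-\tfrac12H_x .$$
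The traces $\Gamma^a_{ab}$ and the products $\Gamma^a_{bc}\Gamma^c_{ad}$ vanish. So
${\rm Ric}_{bd}=\partial_a\Gamma^a_{bd}$, that is,
$${\rm Ric}(g)=-\tfrac12H_{xx}\,dy^2=8\pi^2\,\eta^2 .$$
The Ricci tensor vanishes exactly on a nonempty divisor, so $g$ is not locally homogeneous.

Moreover, a local isometry of $g$ with connected domain preserves $\eta$ up to sign. It
therefore preserves $g_0$, and lifts locally to an affine map. By Lemma \ref{orbit}, the
local isometries have no open orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(ii)]
The standard flat connection $\nabla^0$ and the vector field $\partial_x$ descend to the
product of $X_4$ with a torus of dimension $n-4$. Consider the torsion-free connection
$$\nabla=\nabla^0+\eta\otimes\eta\otimes\partial_x .$$
Its only nonzero Christoffel symbol is $\Gamma^x_{yy}=H=\Theta^2$. Its curvature $R$
satisfies
$$R=(dH\wedge dy)\otimes dy\otimes\partial_x,\qquad
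{\rm Ric}(\nabla)=H_x\,dy^2=4\pi i\,\eta^2,$$
and we have $\nabla\eta=(d\Theta/\Theta)\otimes\eta$.

Let $\psi$ be a local isometry of $\nabla$ with connected domain. By these formulas, $\psi$
preserves $\eta$ up to sign, the meromorphic form $d\Theta/\Theta$, and the line field
spanned by $\partial_x$. Since $(d\Theta/\Theta)(\partial_x)=2\pi i$, it preserves
$\partial_x$ itself. Hence it preserves $\nabla^0$, and lifts locally to an affine map. By
Lemma \ref{orbit}, the local isometries have no open orbit.
\end{proof}

\end{document}
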